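# A short proof of the Set Cover lower bound for $k$-HyperPath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamma and Trabelsi proved that an $O^*(2^{(1-1/(r-1)-\gamma)k})$-time algorithm for finding a tight path on $k$ vertices in undirected $r$-uniform hypergraphs would solve Set Cover on $n$ elements in time $O^*(2^{(1-\delta)n})$ for some $\delta>0$. We prove this by one direct, deterministic, polynomial-time reduction. The hypergraph is defined by two rules, the proof uses no outside results, and it gives $\delta=\gamma$.

## 1. Introduction

An *$r$-uniform hypergraph* consists of vertices and edges, where each edge is an unordered set of $r$ vertices. A *tight path* is a sequence of distinct vertices in which every $r$ consecutive vertices form an edge. The problem *$k$-HyperPath* asks whether a given hypergraph has a tight path on $k$ vertices.

In *Set Cover* we are given a universe $U$ of $n$ elements, a family $\mathcal F$ of $m$ subsets of $U$, and an integer $t$ with $1\le t\le n$. The question is whether at most $t$ of the sets cover $U$. Neither $m$ nor the sizes of the sets are restricted.

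Throughout, $r$ is a constant and $O^*$ hides factors polynomial in the input size. The main theorem of Kamma and Trabelsi is the following.

**Theorem 1** ([KT, Theorem 1]). *Let $\gamma>0$ and let $r\ge3$ be an integer. If $k$-HyperPath in undirected $r$-uniform hypergraphs can be solved in time $O^*(2^{(1-1/(r-1)-\gamma)k})$, then there is $\delta=\delta(\gamma)>0$ such that Set Cover can be solved in time $O^*(2^{(1-\delta)n})$.*

They complement it with an $O^*(2^k)$-time algorithm for $k$-HyperPath, based on Williams's algorithm for $k$-Path [W].

### The previous proof

The only earlier proof we know is the one in [KT]. It has five stages.

1. Large values of $t$ are handled by Nederlof's Monte Carlo algorithm for large set covers [N].
2. The remaining instances are reduced to Set Partitioning with up to $m2^{\delta n}$ sets, again using [N].
3. Random colour coding produces $n2^{2t}$ instances of Exact Cover.
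4. Each of these is replaced by $2r$ instances in which every set has at least $2r$ elements.
5. Each resulting instance is encoded by a hypergraph with nine families of edges. A series of structural lemmas, including an induction along the path, determines the position of every vertex.

The resulting algorithm is randomized. Its $\delta$ is chosen in terms of $\gamma$ and the degree of the polynomial hidden in $O^*$.

### What is new

We omit stages 1–4 and replace stage 5 by a simpler construction. This proves a stronger statement.

**Theorem 2.** *For every fixed $r\ge 3$, a deterministic polynomial-time algorithm maps each Set Cover instance $(U,\mathcal F,t)$ with $|U|=n$ to an undirected $r$-uniform hypergraph $H$ and an integer*

$$k=\frac{r-1}{r-2}\,n+O(r)$$

*such that $H$ has a tight path on $k$ vertices if and only if at most $t$ sets of $\mathcal F$ cover $U$.*

**Proof of Theorem 1 from Theorem 2.** Run the assumed algorithm on $(H,k)$. The size of $H$ is polynomial in $n$ and $m$, and

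$$\Big(\frac{r-2}{r-1}-\gamma\Big)k=\Big(1-\frac{r-1}{r-2}\,\gamma\Big)n+O(1)\le(1-\gamma)n+O(1).$$

So $\delta=\gamma$ works. ∎

As usual, the minimum size of a cover is found by trying every $t$. A cover of that size is found by deleting sets for as long as the answer remains yes. If the assumed algorithm is deterministic, so is the resulting one. If it has bounded error, we repeat each call $O(\log(n+m))$ times and take the majority answer.

### Credit and context

We keep the layout of [KT], in which groups of $r-2$ elements alternate with auxiliary vertices. We also keep two of their ideas: two auxiliary vertices share at most one edge, and a path has only a limited supply of elements.

Our first step, Lemma 3, is a variant of standard encodings of Set Cover. For example, $t$ copies of the family are used in [BKK], and reductions to coloured paths appear in [KL, FGKSS]. Using ordered pairs as vertices is the classical line-digraph construction.

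The simplification comes from two choices. First, the auxiliary vertices come from a partial order that enforces the budget $t$ and lets us use any part of a set, so Exact Cover is not needed. Second, $k$ is the largest length that counting allows, so a single count determines the shape of the path.

Two recent preprints [CMZ, KKN] refute the Set Cover Conjecture of Cygan et al. [C+], which concerns sets of bounded size. Their algorithms require sets of at most logarithmic size. They therefore do not give the conclusion of Theorem 1, and we do not use them.

## 2. Proof of Theorem 2

Put

$$q=r-2,\qquad \ell=\max\{4,\lceil n/q\rceil\},\qquad k=q\ell+\ell+3 .$$

Then $k=\frac{r-1}{r-2}n+O(r)$. Adding $q\ell-n$ new elements to $U$ and to every set of $\mathcal F$ does not change the answer, so we may assume that $U=\{1,\dots,q\ell\}$.

### Covers are chains

A *token* is a triple $(i,S,x)$ with $1\le i\le t$ and $x\in S\in\mathcal F$. It stands for "the $i$th chosen set is $S$, and it covers the element $x$". Tokens are partially ordered by

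$$(i,S,x)<(j,T,y)\iff i<j,\ \text{ or }\ (i,S)=(j,T)\text{ and }x<y .$$

A *block* $B$ is a chain of $q$ tokens with distinct elements. Its *label* $\lambda(B)\subseteq U$ is the set of these $q$ elements. Write $A<B$ if every token of the block $A$ is smaller than every token of the block $B$. This is a strict partial order on blocks.

A *good chain* is a chain of blocks $B_1<\dots<B_\ell$ whose labels partition $U$.

**Lemma 3.** *At most $t$ sets of $\mathcal F$ cover $U$ if and only if there is a good chain.*

*Proof.* Suppose $S_1,\dots,S_t$ cover $U$, with repetitions allowed. For each $x\in U$ choose one token of the form $(i,S_i,x)$. These $q\ell$ tokens are pairwise comparable. Sort them and cut the list into $\ell$ blocks.

Conversely, the tokens in a good chain are pairwise comparable, so tokens with the same index $i$ have the same set $S$. Hence at most $t$ sets occur in these tokens. Every element of $U$ occurs in one of the tokens, so these sets cover $U$. ∎

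### Chains are tight paths

A *link* is an ordered pair $(A,B)$ of blocks with $A\le B$, where $A=B$ is allowed. The vertices of $H$ are the elements of $U$ and the links. The edges of $H$ are:

* **(a)** all sets consisting of one link and $r-1$ elements;
* **(b)** the sets $\{(A,B),(B,C)\}\cup\lambda(B)$, where $(A,B)$ and $(B,C)$ are distinct links.

There are $b\le(tmq\ell)^q$ blocks, at most $b^2$ links, and at most $b^2(q\ell)^{r-1}+b^3$ edges. So $H$ can be built in polynomial time.

We need one property of $H$:

$$\text{two distinct links lie together in at most one edge.}\tag{$*$}$$

Indeed, an edge containing distinct links $(A,B)$ and $(C,D)$ is of type (b). So either $B=C$ and its elements are $\lambda(B)$, or $D=A$ and its elements are $\lambda(A)$. The two equalities cannot both hold, since $A\le B=C\le D=A$ would make the links equal.

**Lemma 4.** *There is a good chain if and only if $H$ has a tight path on $k$ vertices.*

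*Proof.* **From a chain to a path.** Given a good chain $B_1<\dots<B_\ell$, form the sequence

$$(B_1,B_1),\ \lambda(B_1),\ (B_1,B_2),\ \lambda(B_2),\ \dots,\ (B_{\ell-1},B_\ell),\ \lambda(B_\ell),\ (B_\ell,B_\ell),$$

listing each label in any order. Any $r$ consecutive vertices either contain exactly one link, or consist of a label and the two links beside it. They form an edge by (a) or (b), respectively.

Now put $(B_1,B_3)$ at the front and $(B_{\ell-2},B_\ell)$ at the back. The first $r$ vertices and the last $r$ vertices of the new sequence form edges of type (b). The sequence has $q\ell$ distinct elements and $\ell+3$ links, which are distinct because $\ell\ge4$. So it is a tight path on $k$ vertices.

**From a path to a chain.** Let $v_1,\dots,v_k$ be a tight path, and call $v_2,\dots,v_{k-1}$ its *interior*. Any $r-1$ consecutive interior vertices lie in two different edges, obtained by adding the preceding or the following vertex. By $(*)$ they include at most one link. Thus successive links in the interior are separated by at least $r-2=q$ elements.

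The interior has $q\ell+\ell+1$ vertices. At most $|U|=q\ell$ of them are elements, so at least $\ell+1$ are links. But $\ell+1$ successive links and the gaps between them already occupy at least $q\ell+\ell+1$ positions. Hence the interior is exactly

$$u_0,\ X_1,\ u_1,\ X_2,\ \dots,\ u_{\ell-1},\ X_\ell,\ u_\ell,$$

where each $u_i$ is a link and each $X_i$ is a group of $q$ elements. The vertices of the path are distinct, so the $X_i$ partition $U$.

For $1\le i\le\ell$, the set $\{u_{i-1},u_i\}\cup X_i$ is an edge of type (b). So there is a block $B_i$ with $\lambda(B_i)=X_i$ that is the second entry of one of $u_{i-1},u_i$ and the first entry of the other. The blocks $B_i$ are distinct, since their labels are. Therefore, for $1\le i<\ell$, the two entries of $u_i$ are $B_i$ and $B_{i+1}$, in some order. For $1<i<\ell$ it follows that

$$B_{i-1}<B_i<B_{i+1}\qquad\text{or}\qquad B_{i-1}>B_i>B_{i+1}.$$

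So the sequence $B_1,\dots,B_\ell$ never changes direction, and either it or its reverse is a good chain. ∎

Lemmas 3 and 4 prove Theorem 2, and hence Theorem 1.

## References

[BKK] A. Björklund, P. Kaski, Ł. Kowalik. Constrained multilinear detection and generalized graph motifs. *Algorithmica*, 2016. arXiv:1209.1082.

[C+] M. Cygan, H. Dell, D. Lokshtanov, D. Marx, J. Nederlof, Y. Okamoto, R. Paturi, S. Saurabh, M. Wahlström. On problems as hard as CNF-SAT. *ACM Transactions on Algorithms* 12(3), 2016. arXiv:1112.2275.

[CMZ] L. Chen, Y. Mao, G. Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587, 2026.

[FGKSS] F. V. Fomin, P. A. Golovach, T. Korhonen, K. Simonov, G. Stamoulis. Fixed-parameter tractability of Maximum Colored Path and beyond. arXiv:2207.07449, 2022.

[KKN] T. Koana, S. Kumabe, J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

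[KL] Ł. Kowalik, J. Lauri. On finding rainbow and colorful paths. *Theoretical Computer Science* 628, 2016.

[KT] L. Kamma, O. Trabelsi. Nearly optimal time bounds for $k$-Path in hypergraphs. arXiv:1803.04940, 2018.

[N] J. Nederlof. Finding large set covers faster via the representation method. *ESA*, 2016. arXiv:1608.03439.

[W] R. Williams. Finding paths of length $k$ in $O^*(2^k)$ time. *Information Processing Letters* 109(6), 2009.
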